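\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathcal U}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Pm}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Zero--infinity laws for Minkowski's question mark function]{Zero--infinity laws for the sets of non-differentiability of Minkowski's question mark function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_\infty$ be the set on which Minkowski's question mark function has infinite derivative, and $\Lambda_\sim$ the set on which it has neither a finite nor an infinite derivative. Kesseb\"ohmer and Stratmann proved that these sets have the same Hausdorff dimension $d<1$. We determine their measures for gauge functions $h(r)=r^dg(\log(1/r))$. For monotone $g$, the Hausdorff measure $\Hm^h(\Lambda_\sim)$ and the packing measure $\Pm^h(\Lambda_\infty)$ are both zero or both infinite, according as
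\[
\int^\infty g(t)\,t^{-3/2}\,dt
\]
converges or diverges. For $\Hm^h(\Lambda_\infty)$ we obtain a necessary and sufficient condition of a different kind, given by a differential equation. It places the transition at $g(t)=\exp(c_*t^{1/3})$, where $c_*$ is expressed through the Stern--Brocot pressure. In particular, $\Lambda_\infty$ is strictly smaller than $\Lambda_\sim$ in the sense of Hausdorff measure.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Minkowski's question mark function \cite{Min} is the increasing homeomorphism $Q$ of $\U:=[0,1]$ whose value at a continued fraction is given by Denjoy's series \cite{Den}
\[
Q([a_1,a_2,\ldots])=2\sum_{k\geq1}(-1)^{k+1}\,2^{-(a_1+\cdots+a_k)}.
\]
It is the distribution function of the measure of maximal entropy $\nu$ of the Farey map, and Salem \cite{Sal} proved that it is singular. By a result of Parad\'{\i}s, Viader and Bibiloni \cite{PVB}, its derivative can take no values other than $0$ and $\infty$. Thus $\U$ splits into the three sets
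\[
\Lambda_0:=\{x:Q'(x)=0\},\qquad \Lambda_\infty:=\{x:Q'(x)=\infty\},\qquad \Lambda_\sim:=\U\setminus(\Lambda_0\cup\Lambda_\infty),
\]
and on the last of them $Q$ has no derivative, finite or infinite. The main theorem of Kesseb\"ohmer and Stratmann in \cite{KS08} states that
\begin{equation}\label{eq:KS}
\dim_H(\nu)<\dim_H(\Lambda_\sim)=\dim_H(\Lambda_\infty)=d<1 .
\end{equation}
Here $d=s+P(s)/\log2$, where $P$ is the Stern--Brocot pressure function and $s$ is the solution of $P'(s)=-\log 2$ (see Section \ref{sec:mart}).

Later work has gone in several directions. Analogues of \eqref{eq:KS} were proved for conjugacies between expanding interval maps by Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS}, and for $\alpha$-Farey--Minkowski functions by Munday \cite{Mun}. H\"older spectra of conjugacies between expanding maps were found in \cite{JS} and \cite{AJ}. Conditions on $a_1+\cdots+a_n$ which decide the value of $Q'$ were sharpened by Dushistova, Kan and Moshchevitin \cite{DKM}, Gayfulin and Kan \cite{GK}, and Gayfulin \cite{Gay}. Recently Pollicott \cite{Pol} computed $\dim_H(\nu)=0.874716\ldots$ to fifty places. (This number is presented in \cite{Pol} as $\dim_H(\Lambda_\infty)$, but by \eqref{eq:KS} it is smaller than $d$.) As far as we know, \eqref{eq:KS} has remained the most precise statement on the size of $\Lambda_\sim$ and $\Lambda_\infty$. It does not give their $d$-dimensional measures, and it does not say whether one set is larger than the other.

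We answer both questions. Write a gauge function in the form
\[
h(r)=r^d\,g(\log(1/r)),
\]
and let $\Hm^h$ and $\Pm^h$ be the corresponding Hausdorff and packing measures. Our first result, Theorem \ref{thm:main}\,(i), is that for every monotone $g$,
\begin{equation}\label{eq:test}
\Hm^h(\Lambda_\sim)=\Pm^h(\Lambda_\infty)=
\begin{cases}
0&\text{if }\int^\infty g(t)\,t^{-3/2}\,dt<\infty,\\
\infty&\text{if }\int^\infty g(t)\,t^{-3/2}\,dt=\infty .
\end{cases}
\end{equation}
So the equality of dimensions in \eqref{eq:KS} refines to an equality between a Hausdorff measure and a packing measure. It does not refine to an equality of Hausdorff measures. Put
\begin{equation}\label{eq:const}
v:=\frac{P(s)^2P''(s)}{(\log2)^3},\qquad A:=\frac{\pi^2v}{2},\qquad c_*:=\frac32\,(3\pi^2v)^{1/3}.
\end{equation}
Our second result, Theorem \ref{thm:main}\,(ii), applies whenever $G:=\log g$ is continuously differentiable with $G'(t)=O(t^{-2/3})$. It says that $\Hm^h(\Lambda_\infty)=\infty$ if the equation
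\begin{equation}\label{eq:ode}
f'(t)=G'(t)-\frac{A}{f(t)^2}
\end{equation}
has a positive solution on some half-line $[t_0,\infty)$, and that $\Hm^h(\Lambda_\infty)=0$ otherwise. The two criteria give the following thresholds, including the borderline cases.
\begin{align*}
&\text{For } g(t)=t^{p}: && \Hm^h(\Lambda_\sim)>0\iff p\geq 1/2.\\
&\text{For } g(t)=\exp(c\,t^{1/3}): && \Hm^h(\Lambda_\infty)>0\iff c\geq c_*.\\
&\text{For } g(t)=\exp\bigl(c_*t^{1/3}(1-\kappa/\log^2t)\bigr): && \Hm^h(\Lambda_\infty)>0\iff \kappa\leq1.
\end{align*}
Both results hold in every subinterval of $\U$, and the infinite measures are never $\sigma$-finite.

The proofs use the Gibbs measure under which the logarithm of the slope of $Q$ over a cylinder has no drift. This measure was already used, together with the law of the iterated logarithm, in \cite{JKPS}. Up to a bounded error the logarithmic slope is a martingale. The test \eqref{eq:test} comes from the first passage times of this martingale, and \eqref{eq:ode} comes from the cost of keeping it in a strip of width $f$.

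\begin{rem}
The strip argument is modelled on the theory of branching processes with an absorbing barrier. For $G(t)=ct^{1/3}$, equation \eqref{eq:ode} and a constant of the form $c_*$ appear in Jaffuel's work on branching random walks \cite{Jaf}, where the critical value and general barriers are left open. A correction of order $t^{1/3}/\log^2t$ was found by Roberts \cite{Rob} for branching Brownian motion. Weighting paths by a sine function is also standard in that theory, see \cite{Kes} and \cite{BBS}. We use no results from these papers. We obtain an exact criterion because our estimates lose only powers of $t$, and the solvability of \eqref{eq:ode} is unaffected by such losses (Lemmas \ref{lem:ode} and \ref{lem:step}). For zero--infinity laws for sets defined by digit frequencies, see Ma, Wen and Wu \cite{MWW}.
\end{rem}

\section{The Stern--Brocot pressure and an associated martingale}\label{sec:mart}

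Let $\I$ be the set of irrationals in $\U$, identified with $\N^{\N}$ by the continued fraction expansion. For a finite word $\omega$, the cylinder $C(\omega)$ consists of the points of $\I$ whose expansion begins with $\omega$. For $x=[a_1,a_2,\ldots]\in\I$, let $C_n=C_n(x)$ be the cylinder of length $n$ containing $x$, let $q_n$ be the denominator of the $n$-th convergent, and put
\[
S_n:=a_1+\cdots+a_n,\qquad L_n:=2\log q_n,\qquad X_n:=L_n-S_n\log2 .
\]
These quantities depend only on $\omega=(a_1,\ldots,a_n)$, and we also write $q(\omega)$, $S(\omega)$ and so on. With $|\cdot|$ denoting diameter, we have the elementary relations
\[
\tfrac12e^{-L_n}\leq|C_n|\leq e^{-L_n},\qquad \nu(C_n)=2^{-S_n},\qquad a_{n+1}\leq \frac{q_{n+1}}{q_n}\leq a_{n+1}+1,\qquad q_{n+2}\geq2q_n .
\]
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless we say otherwise.

The Stern--Brocot intervals of order $n$ are the $2^n$ intervals obtained from $[0/1,1/1]$ by $n$ rounds of subdivision at mediants. If $\mathcal T_n$ denotes their collection, the Stern--Brocot pressure is
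\[
P(t):=\lim_{n\to\infty}\frac1n\log\sum_{J\in\mathcal T_n}|J|^t .
\]

\begin{thm}[\cite{KS07}]
The function $P$ is convex, non-increasing and differentiable on $\R$. It is real-analytic on $(-\infty,1)$ and vanishes on $[1,\infty)$.
\end{thm}

The convex function $t+P(t)/\log2$ equals $1$ at $t=0$ and at $t=1$, and has slope $1$ at $t=1$. So it has a minimum $d<1$, attained at a point $s\in(0,1)$ which is unique by analyticity. This minimum is the Legendre transform expression for the dimension in \cite{KS08}. Since $P'(s)=-\log2$ and $P\geq0$, we have $P(s)>0$. We set
\[
\alpha:=P(s),\qquad \beta:=\alpha/\log 2,\qquad\text{so that}\qquad d=s+\beta\quad\text{and}\quad 0<\beta<1 .
\]
Let $\F_n$ be the $\sigma$-algebra generated by the cylinders of length $n$. Expectation with respect to the measure $\mu$ below is denoted by $\E$, and conditional expectation given $\F_n$ by $\E_n$.

\begin{prop}\label{prop:mart}
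The constant $v$ in \eqref{eq:const} is positive. There are a probability measure $\mu$ on $\I$ and $\F_n$-measurable functions $W_n$ and $T_n$, with $W_0=0$ and $T_n\geq1$, such that the following hold for $\xi_n:=W_n-W_{n-1}$ and $\eta_n:=T_n-T_{n-1}$.
\begin{itemize}
\item[(i)] $W_n=\beta X_n+O(1)$ and $T_n=L_n+O(1)$.
\item[(ii)] $\mu(C_n)\asymp e^{W_n-dL_n}$ and $\mu(a_{n+1}=a\mid\F_n)\asymp a^{-2s}e^{-\alpha a}$.
\item[(iii)] $\E_n\xi_{n+1}=0$ and $\E_n\xi_{n+1}^2=v\,\E_n\eta_{n+1}\asymp1$.
\end{itemize}
\end{prop}

\begin{proof}
For $t,u>0$ consider the operator
\[
\mathcal K_{t,u}\phi(y):=\sum_{a\in\N}e^{-ua}(a+y)^{-2t}\phi\bigl(1/(a+y)\bigr)
\]
on bounded H\"older functions on the shift space $\I$. It is the transfer operator of the summable H\"older potential $2t\log x-ua_1(x)$. By the Ruelle--Perron--Frobenius theorem for the full shift on a countable alphabet and analytic perturbation theory \cite[Chapter 2]{MU}, it has a simple isolated eigenvalue $\lambda(t,u)>0$ with an eigenfunction bounded away from $0$ and $\infty$, and both depend analytically on $(t,u)$.

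Fix $y_0\in\I$, and put $y_n:=1/(a_n+y_{n-1})$ and $\tilde q_n:=\prod_{i=1}^n(a_i+y_{i-1})$. Then $\tilde q_n$ satisfies the same recursion as $q_n$, whence $q_n\leq\tilde q_n\leq2q_n$. Evaluating $\mathcal K_{t,u}^k1$ at $y_0$, we see that the sum $\sum_\omega e^{-uS(\omega)}q(\omega)^{-2t}$ over all words converges if and only if $\lambda(t,u)<1$. On the other hand, each word $\omega=\omega'j$ with $S(\omega)=n$ gives two members of $\mathcal T_n$, namely the closures of $C(\omega)$ and of $\bigcup_{i>j}C(\omega'i)$. Every member of $\mathcal T_n$ arises exactly once, and both lengths lie between $q(\omega)^{-2}/2$ and $(n+1)q(\omega)^{-2}$. So the sum converges for $u>P(t)$ and diverges for $u<P(t)$. By continuity, $\lambda(t,P(t))=1$ for $t$ near $s$.

Let $\phi_t$ be the eigenfunction of $\mathcal K_{t,P(t)}$ with $\phi_t(y_0)=1$, and put
\[
p_t(y,a):=e^{-P(t)a}(a+y)^{-2t}\,\phi_t\bigl(1/(a+y)\bigr)/\phi_t(y).
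\]
Then $\sum_ap_t(y,a)=1$, and $\mu(C_n):=\prod_{i=1}^np_s(y_{i-1},a_i)$ defines a probability measure. Let $\chi_1$ and $\chi_2$ be the first and second derivatives of $\log\phi_t$ with respect to $t$ at $t=s$. Both are bounded functions. Define
\[
\tilde L_n:=2\log\tilde q_n-\chi_1(y_n),\qquad W_n:=\beta\tilde L_n-\alpha S_n .
\]
Then $W_0=0$, and (ii) and the first half of (i) are immediate. They imply $\E_n\xi_{n+1}^2\asymp1$. At $t=s$ we have
\[
\partial_t\log p_t(y_n,a_{n+1})=-\xi_{n+1}/\beta,\qquad
\partial_t^2\log p_t(y_n,a_{n+1})=-P''(s)a_{n+1}+\chi_2(y_{n+1})-\chi_2(y_n).
\]
The terms of $\sum_ap_t(y_n,a)=1$ decay exponentially, so we may differentiate termwise. The first derivative gives $\E_n\xi_{n+1}=0$, that is, $\E_na_{n+1}=\E_n(\tilde L_{n+1}-\tilde L_n)/\log2$. The second derivative then gives
\[
\E_n\xi_{n+1}^2=v\,\E_n(\tilde L_{n+1}-\tilde L_n)-\beta^2\,\E_n\bigl(\chi_2(y_{n+1})-\chi_2(y_n)\bigr).
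\]
By convexity $v\geq0$. If $v$ were $0$, then $\sum_{i\leq n}\E\xi_i^2$ would be bounded, which it is not. Hence $v>0$, and we may take $T_n:=\tilde L_n-\beta^2\chi_2(y_n)/v+c$ with a sufficiently large constant $c$.
\end{proof}

By (i) we have
\begin{equation}\label{eq:incr}
\xi_n=-\alpha a_n+2\beta\log a_n+O(1),\qquad \eta_n=2\log a_n+O(1).
\end{equation}
We can therefore fix a constant $B\geq1$ such that
\begin{equation}\label{eq:B}
\xi_n+|\eta_n|\leq B\qquad\text{and}\qquad|\xi_n|+|\eta_n|\leq Ba_n .
\end{equation}

\section{Difference quotients and mass distributions}

We say that an interval $J$ has \emph{type} $(\omega,j)$ if $J\cap\I\subset\bigcup_{i\geq j}C(\omega i)$ and $J$ contains $C(\omega j)$ or $C(\omega(j+1))$. In this case
\begin{equation}\label{eq:type}
|J|\gg j^{-2}q(\omega)^{-2}\qquad\text{and}\qquad\nu(J)\asymp2^{-S(\omega)-j}.
\end{equation}

\begin{lem}\label{lem:split}
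Let $J$ be an interval with distinct endpoints $x=[a_1,a_2,\ldots]$ and $x'$ in $\I$, and let $w$ be their longest common prefix. Then $J$ is the union of at most two intervals, each of some type $(\omega,j)$ where $\omega$ extends $w$ by at most two letters. For one of them we have $\omega=(a_1,\ldots,a_k)$, $j\leq a_{k+1}$ and $|J|\ll q(\omega)^{-2}$.
\end{lem}

\begin{proof}
Let $b<b'$ be the two digits which follow $w$ in $x$ and $x'$, in some order. If $b'\geq b+2$, then $J$ has type $(w,b)$. If $b'=b+1$, we cut $J$ at the rational $[w,b+1]=[w,b,1]$. The piece ending at $z\in\{x,x'\}$ has type
\[
\begin{array}{ll}
(w(b+1),j)&\text{if } z=[w,b+1,j,\ldots],\\
(wb1,j)&\text{if } z=[w,b,1,j,\ldots],\\
(wb,1)&\text{if } z=[w,b,i,\ldots]\text{ with } i\geq2 .
\end{array}
\]
Since $q(wb)\asymp q(w(b+1))=q(wb1)$, the piece ending at $x$ satisfies the last assertion.
\end{proof}

Criteria of the following kind go back to \cite[Section 5]{KS08} and \cite{DKM}. We include a proof of the version that we need.

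\begin{lem}\label{lem:deriv}
For $x\in\I$ the following hold.
\begin{itemize}
\item[(i)] $x\in\Lambda_0$ if and only if $W_n\to-\infty$.
\item[(ii)] If $x\in\Lambda_\infty$, then $W_n\to\infty$.
\item[(iii)] If $W_n-\alpha a_{n+1}\to\infty$, then $x\in\Lambda_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The slope $\nu(C_n)/|C_n|\asymp e^{W_n/\beta}$ is a convex combination of the difference quotients between $x$ and the two endpoints of $C_n$. This proves (ii) and the `only if' part of (i).

For the rest it suffices, by continuity of $Q$, to consider quotients $\nu(J)/|J|$ where $J$ joins $x$ to an irrational $x'$. The length $n$ of the common prefix tends to infinity as $x'\to x$. By \eqref{eq:type}, the slope of $Q$ over a piece of type $(\omega,j)$ from Lemma \ref{lem:split} is $\ll j^22^{-j}e^{X(\omega)}\ll e^{X_n}$, since the increments of $X$ are bounded above. This completes the proof of (i). The last assertion of Lemma \ref{lem:split} gives, for some $k\geq n$,
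\[
\nu(J)/|J|\gg q_k^2\,2^{-S_k-a_{k+1}}\asymp\exp\bigl((W_k-\alpha a_{k+1})/\beta\bigr),
\]
which proves (iii).
\end{proof}

A \emph{gauge function} is a continuous non-decreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$. We always write $h(r)=r^dg(\log(1/r))$ and $G=\log g$. The measures $\Hm^h$ and $\Pm^h$ depend only on the values of $g$ for large $t$. Packing measure is defined by means of disjoint closed balls centred in the set.

If $g$ is non-decreasing, or if $G'(t)\to0$, then after changing $g$ on a left half-line we have
\begin{equation}\label{eq:reg}
\theta h(r)\leq h(\theta r)\leq h(r)\qquad\text{for } r>0,\ 0<\theta\leq1 .
\end{equation}
We assume \eqref{eq:reg} until the end of Section \ref{sec:strip}. It implies $|G(t)-G(t')|\leq|t-t'|$, so Proposition \ref{prop:mart} gives
\begin{equation}\label{eq:key}
h(|C_n|)\asymp\mu(C_n)\,e^{-W_n}g(L_n)\asymp\mu(C_n)\,e^{G(T_n)-W_n}.
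\end{equation}

For lower bounds we use the density theorems of Rogers and Taylor \cite{RT} and of Taylor and Tricot \cite{TT}, in the following form. Let $m$ be a non-zero finite Borel measure carried by a set $E\subset\R$. If $m([x-r,x+r])/h(r)$ tends to $0$ as $r\to0$ for $m$-almost every $x$, then $E$ is not $\sigma$-finite for $\Hm^h$. If the lower limit of this ratio is $0$ for $m$-almost every $x$, then $E$ is not $\sigma$-finite for $\Pm^h$.

\begin{lem}\label{lem:mass}
Let $m$ be a non-zero finite Borel measure carried by $E\subset\I$. Suppose that for $m$-almost every $x$ and every $\varepsilon>0$ there is a cylinder $C\ni x$ such that
\[
m(C(\omega a))\leq\varepsilon\,a^{-3}\,h(|C(\omega)|)\qquad\text{whenever } C(\omega)\subset C\text{ and } a\in\N .
\]
Then $E$ is not $\sigma$-finite for $\Hm^h$.
\end{lem}

\begin{proof}
For small $r$, the interval $[x-r,x+r]$ lies in an interval of length at most $3r$ with endpoints in $C$. Split the latter by Lemma \ref{lem:split}. By \eqref{eq:type} and \eqref{eq:reg}, a piece of type $(\omega,j)$ has mass $\ll\varepsilon j^{-2}h(|C(\omega)|)\ll\varepsilon h(r)$. Hence $m([x-r,x+r])/h(r)\to0$.
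\end{proof}

\section{First passage times and the integral test}\label{sec:passage}

For a non-decreasing function $\gamma:[0,\infty)\to[0,\infty)$ we write
\[
I(\gamma):=\int_1^\infty\gamma(t)\,t^{-3/2}\,dt,\qquad\text{and note that}\qquad\gamma(t)\leq\sqrt{1+t}\;I(\gamma).
\]
Let $R$ be a cylinder of length $n_0\geq0$, and let $\mu_R$ and $\E_R$ denote probability and expectation conditioned on $R$. For a real number $M$, let $Y_n$ be one of the two martingales $W_n-M$ and $M-W_n$. Assume that its value $z:=Y_{n_0}$ on $R$ is positive, and put
\[
\rho:=\inf\{n>n_0:Y_n\leq0\},\qquad L_n':=L_n-L_{n_0}.
\]
The next lemma is a version of the classical $t^{-1/2}$ law for first passage times.

\begin{lem}\label{lem:passage}
The time $\rho$ is $\mu_R$-almost surely finite, and the following hold with absolute constants.
\begin{itemize}
\item[(i)] $\E_R\,\gamma(L'_\rho)\ll(1+z)I(\gamma)$.
\item[(ii)] $\E_R\sum_{n_0\leq n<\rho}e^{-Y_n/2}\gamma(L_n')\ll(1+z)I(\gamma)$.
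\item[(iii)] If $z\geq1$, then $\E_R\,\gamma(L'_\rho/3)\gg I(\gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
By integration over level sets we may assume that $\gamma$ is the indicator of a half-line. Put $\rho_k:=\min\{\rho,n_0+k\}$ and $u_k:=\mu_R(\rho>n_0+k)$.

We first bound the overshoot. On $\{Y_n>0\}$ we claim that
\[
\E_n\bigl[e^{-Y_{n+1}/2};\,Y_{n+1}\leq0\bigr]\ll\mu(Y_{n+1}\leq0\mid\F_n).
\]
For $Y=M-W$ this follows from \eqref{eq:B}. For $Y=W-M$, let $b$ be the least value of $a_{n+1}$ which leads to $Y_{n+1}\leq0$. Using \eqref{eq:incr} to compare with the digit $b-1$, or with $Y_n$ itself if $b=1$, we see that the digit $b+i$ leads to $-Y_{n+1}\leq\alpha i+O(1)$. Its conditional probability is $\ll e^{-\alpha i}$ times that of $b$, and the claim follows. Summing over $n$, we obtain an absolute constant $B_1$ such that
\begin{equation}\label{eq:over}
\E_R\exp(Y^-_{\rho_k}/2)\leq B_1\qquad\text{for all } k,\qquad\text{where } Y^-:=\max\{-Y,0\}.
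\end{equation}

The increment $\xi_{n+1}$ has conditional mean zero, and $|\xi_{n+1}|\geq1$ with conditional probability $\gg1$. Hence there is $c>0$ such that
\begin{equation}\label{eq:convex}
1+c\theta^2\leq\E_ne^{\pm\theta\xi_{n+1}}\ll1\qquad\text{for } 0<\theta\leq1/2 .
\end{equation}
Thus $e^{-\theta Y_n}(1+c\theta^2)^{-(n-n_0)}$ is a submartingale. Stopping it at $\rho_k$, and applying Jensen's inequality to \eqref{eq:over}, we get
\[
e^{-\theta z}\leq B_1^{2\theta}-\bigl(1-(1+c\theta^2)^{-k}\bigr)u_k .
\]
The choice $\theta=1/(2\sqrt k)$ gives $u_k\ll(1+z)/\sqrt k$. So $\rho$ is almost surely finite, and $\E_R(\rho_k-n_0)\ll(1+z)\sqrt k$. Since $\E_n(L_{n+1}-L_n)\ll1$, it follows that
\[
\mu_R(L_\rho'>k)\leq u_k+k^{-1}\,\E_RL'_{\rho_k}\ll(1+z)/\sqrt k .
\]
This proves (i).

By \eqref{eq:convex} we have $e^{-Y_n/2}\ll\E_ne^{-Y_{n+1}/2}-e^{-Y_n/2}$. Summing up to $\rho_k$ and using \eqref{eq:over}, we find that $\E_R\sum_{n_0\leq n<\rho}e^{-Y_n/2}\ll1$. Apply this bound from the first time $n<\rho$ at which $\gamma(L_n')=1$, if there is one. It shows that the left side of (ii) is $\ll\E_R\gamma(L_\rho')$, so (ii) follows from (i).

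Finally, $z=\E_RY_{\rho_k}\leq\E_R[Y_{\rho_k};\rho>n_0+k]$. For $z\geq1$ the Cauchy--Schwarz inequality gives
\[
z^2\leq u_k\,\E_RY_{\rho_k}^2\ll u_k\bigl(z^2+\E_R(\rho_k-n_0)\bigr)\ll u_k\,z^2\sqrt k .
\]
Hence $u_k\gg k^{-1/2}$. As $L'_{n_0+k}\geq(k-1)\log2$, this proves (iii).
\end{proof}

In the rest of this section $g$ is non-decreasing, and $g_N:=\min\{g,N\}$.

\begin{prop}\label{prop:conv}
If $I(g)<\infty$, then $\Hm^h(\U\setminus\Lambda_0)=0$ and $\Pm^h(\Lambda_\infty)=0$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:passage} with $R=\I$. For $M\in\N$ let $\rho(M)$ be the first time at which $W_n\geq M$. The set $\{\sup_nW_n=\infty\}$ is covered by the cylinders $C_{\rho(M)}$. By \eqref{eq:key} and Lemma \ref{lem:passage}\,(i), the sum of $h(|C|)$ over this cover is $\ll e^{-M}(1+M)I(g)$. Letting $M\to\infty$ shows that the set is $\Hm^h$-null.

By Lemma \ref{lem:deriv}\,(i), every other irrational outside $\Lambda_0$ lies, for some $M\in\N$, in the set
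\[
\{\rho(M)=\infty\text{ and } W_n\geq-M\text{ for infinitely many } n\}.
\]
Given $k$, let $\sigma$ be the first $n\geq k$ with $W_n\geq-M$. The cylinders $C_\sigma$ with $\sigma<\rho(M)$ cover this set, and their $h$-sum is $\ll e^M\,\E[g(L_{\rho(M)});\rho(M)>k]$. This tends to $0$ as $k\to\infty$ by dominated convergence, which proves the first assertion.

By Lemma \ref{lem:deriv}\,(ii), the sets $E_M:=\{W_n>-M\text{ for all } n\}$, $M\in\N$, cover $\Lambda_\infty\cap\I$. Fix $M$ and let $Y=W+M$. Give each cylinder $C_{n+1}$ which meets $E_M$ the weight $h(|C_n|)$. By \eqref{eq:incr}, a given $C_n$ contains $\ll1+Y_n$ such cylinders. By Lemma \ref{lem:passage}\,(ii), the total weight is therefore
\[
\ll e^M\,\E\sum_{n<\rho}(1+Y_n)e^{-Y_n}g(L_n)<\infty .
\]
Now take disjoint closed balls with centres in $E_M$ and radii at most $\delta<1$. For a ball with centre $x$ and radius $r$, choose $n$ with $|C_{n+1}(x)|\leq r<|C_n(x)|$. The ball contains $C_{n+1}(x)$, so different balls give different cylinders, and $h(2r)$ is at most twice the weight of $C_{n+1}(x)$. The total weight of the cylinders of diameter at most $\delta$ tends to $0$ with $\delta$. Hence $\Pm^h(E_M)=0$.
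\end{proof}

\begin{prop}\label{prop:divH}
If $I(g)=\infty$, then $\Lambda_\sim$ is not $\sigma$-finite for $\Hm^h$.
\end{prop}

\begin{proof}
Fix a digit $b$ such that $a_n=b$ forces $\xi_n\leq-B-1$, and let $c_0\in(0,1]$ be a lower bound for its conditional probability. We construct a measure $m$ together with generations of cylinders, called \emph{roots}. A root $R$ of generation $k$ will satisfy
\begin{equation}\label{eq:root}
W(R)\leq-1\qquad\text{and}\qquad m(R)\leq2^{-k}\mu(R)\,g(L(R)).
\end{equation}
The only root of generation $0$ is $C(b)$. It carries all the mass, chosen so that equality holds in the second condition.

Let $R$ be a root of generation $k$ and length $n_0$. Take $Y=-W$, so that $\rho$ is the first time after $n_0$ with $W_n\geq0$. By Lemma \ref{lem:passage}\,(iii),
\[
\Sigma_N:=\E_R\,g_N(L_\rho/2)\gg I(g_N)\longrightarrow\infty\qquad(N\to\infty).
\]
Choose $N$ so large that $m(R)/(\mu(R)\Sigma_N)\leq c_02^{-k-1}$. For the cylinders $C_n\subset R$ with $n_0\leq n\leq\rho$, define
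\[
m(C_n):=\frac{m(R)}{\mu(R)\Sigma_N}\;\mu(C_n)\;\E_n\,g_N(L_\rho/2).
\]
Append the digit $b$ to each $C_\rho$, pass all the mass of $C_\rho$ to the resulting cylinder, and declare it a root of generation $k+1$. It satisfies \eqref{eq:root}, by the choice of $N$ and because $W_\rho\leq B$. These assignments are consistent, and the new roots carry all the mass of $R$. So they define a measure $m$ on $\I$, and $m$-almost every point lies in a root of each generation. At such a point $W_n\leq B$ for all $n$, and $W_n\geq0$ infinitely often. By Lemma \ref{lem:deriv}, $m$ is carried by $\Lambda_\sim$.

For $n_0\leq n\leq\rho$ we have $g_N(L_\rho/2)\leq g(L_n)+g_N(L_\rho-L_n)$. Lemma \ref{lem:passage}\,(i), applied to $C_n$ if $n<\rho$, gives
\[
\E_n\,g_N(L_\rho/2)\ll g(L_n)+(1+|W_n|)\Sigma_N .
\]
By \eqref{eq:root} and the choice of $N$, it follows that
\[
m(C_n)\ll2^{-k}\mu(C_n)\,g(L_n)\,(1+|W_n|).
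\]
The same holds in later generations, so this bound is valid for every cylinder inside a root of generation $k$. Let $C_n$ be such a cylinder of positive mass, and let $C_{n+1}\subset C_n$ have last digit $a$. Then $\mu(C_{n+1})\ll e^{-\alpha a}\mu(C_n)$ and $g(L_{n+1})\ll a^2g(L_n)$. Moreover $1+|W_{n+1}|\ll a(1+|W_n|)\ll ae^{-W_n}$, since $W_n\leq B$. By \eqref{eq:key} we conclude that
\[
m(C_{n+1})\ll2^{-k}a^3e^{-\alpha a}\,h(|C_n|),
\]
and Lemma \ref{lem:mass} applies.
\end{proof}

\begin{prop}\label{prop:divP}
If $I(g)=\infty$, then $\Lambda_\infty$ is not $\sigma$-finite for $\Pm^h$.
\end{prop}

\begin{proof}
Let $k\in\N$, and let $R$ be a cylinder of length $n_0$ with
\begin{equation}\label{eq:root2}
k+1\leq W(R)\leq k+1+2B .
\end{equation}
Take $Y=W-k$, so that $1\leq z\ll1$. For a constant $j>0$, call a cylinder $C_\rho\subset R$ \emph{good} if $\alpha a_{n+1}\leq Y_n+j$ for all $n_0\leq n<\rho$. We claim that for a suitable absolute $j$,
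\begin{equation}\label{eq:good}
\sum_{C_\rho\text{ good}}h(|C_\rho|)=\infty .
\end{equation}
Suppose that $n<\rho$ and $\alpha a_{n+1}>Y_n+j$. We have
\[
g_N(L_\rho'/3)\leq g_N(L_n')+g_N(L_{n+1}-L_n)+g_N(L_\rho-L_{n+1}).
\]
The second term is $\ll a_{n+1}I(g_N)$. So is the expectation of the third term given $\F_{n+1}$, by Lemma \ref{lem:passage}\,(i) and because $Y_{n+1}\leq\alpha a_{n+1}+B$. Also
\[
\E_n[a_{n+1};\,\alpha a_{n+1}>Y_n+j]\ll e^{-(Y_n+j)/2}.
\]
Summing over $n$ and using Lemma \ref{lem:passage}\,(ii), we obtain
\[
\E_R\bigl[g_N(L'_\rho/3);\,C_\rho\text{ not good}\bigr]\ll e^{-j/2}\,\E_R\sum_{n_0\leq n<\rho}e^{-Y_n/2}\bigl(g_N(L_n')+I(g_N)\bigr)\ll e^{-j/2}I(g_N).
\]
If $j$ is large, Lemma \ref{lem:passage}\,(iii) now gives $\E_R[g(L_\rho);C_\rho\text{ good}]\gg I(g_N)$ for all $N$. Since $W_\rho\leq k$, the claim follows from \eqref{eq:key}.

Appending $i$ digits $1$ to a word multiplies $q$ by a factor $\gg(3/2)^i$, and $(3/2)^2>2$. So along a run of $1$'s the value of $W$ tends to infinity, and it never drops by more than a constant. In particular there is a cylinder satisfying \eqref{eq:root2} for $k=1$. We take it as the root of generation $1$ and give it mass $1$.

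Given a root $R$ of generation $k$, use \eqref{eq:good} to select finitely many good cylinders whose $h$-sum is at least $2^km(R)$. Share $m(R)$ among them in proportion to $h(|C_\rho|)$, so that $m(C_\rho)\leq2^{-k}h(|C_\rho|)$. To each of them append the shortest run of at least two $1$'s after which $W\geq k+2$. The resulting cylinder satisfies \eqref{eq:root2} for $k+1$. It inherits the mass of $C_\rho$ and becomes a root of generation $k+1$.

This defines a probability measure $m$ on the set of points which lie in a root of every generation. Let $x$ be such a point. From its root of generation $k$ to the next one we have $W_n-\alpha a_{n+1}\geq k-j-O(1)$. For $n<\rho$ this is the definition of a good cylinder. Along the run of $1$'s it follows from $W_\rho\geq W_{\rho-1}-\alpha a_\rho-O(1)$. Hence $x\in\Lambda_\infty$ by Lemma \ref{lem:deriv}\,(iii).

If $C(\omega)$ is the good cylinder containing $x$ at stage $k$, then $x\in C(\omega11)$, which lies between $C(\omega2)$ and $C(\omega12)$. So for some $r\asymp|C(\omega)|$ we have $[x-r,x+r]\cap\I\subset C(\omega)$, and therefore $m([x-r,x+r])\ll2^{-k}h(r)$. Thus the lower $h$-density of $m$ at $x$ is $0$, and the density theorem for packing measure completes the proof.
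\end{proof}

\section{Confinement to a strip and the differential equation}\label{sec:strip}

In this section $G$ is continuously differentiable on $[1,\infty)$ with $G'(t)=O(t^{-2/3})$, and implied constants may depend on $G$. We call $G$ \emph{admissible} if \eqref{eq:ode} has a positive solution on some half-line $[t_0,\infty)$.

\begin{lem}\label{lem:ode}\leavevmode
\begin{itemize}
\item[(i)] If some positive $C^1$ function satisfies $f'\leq G'-Af^{-2}$ on a half-line, then $G$ is admissible.
\item[(ii)] Every positive solution of \eqref{eq:ode} on a half-line satisfies $f(t)\asymp t^{1/3}$, with constants depending on $f$.
\item[(iii)] If $G$ is admissible, then so is $G+\kappa\log t$ for every $\kappa\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
The solution with the same initial value as the function in (i) stays above that function and below $G+O(1)$. So it exists for all time, which proves (i).

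The upper bound in (ii) follows from $f'\leq G'$. For the lower bound, choose $\varepsilon>0$ such that $|G'(t)|\leq A/(2\varepsilon^2t^{2/3})$ for $t\geq1$. Wherever $f(t)\leq\varepsilon t^{1/3}$, we have $(f^3)'\leq-3A/2$. If this happened once, it would persist and force $f$ to reach $0$.

For (iii), let $f$ be a positive solution on a half-line, with $f\leq Ct^{1/3}$, and let $b>0$. For large $t$,
\[
(f+b)'+\frac A{(f+b)^2}\leq G'-\frac{2Ab}{(f+b)^3}\leq G'-\frac{Ab}{4C^3t}.
\]
If $b$ is large, the right side is at most $G'+\kappa/t$, and (i) applies.
\end{proof}

We next consider the martingale $W_n$ in a strip with lower edge $\ell$ and width $f$. Given continuous, piecewise $C^1$ functions $\ell$ and $f>0$ on $[1,\infty)$ and a constant $K$, put
\[
F(t):=A\int_1^t\frac{du}{f(u)^2},\qquad f_n:=f(T_n),\qquad \ell_n:=\ell(T_n),\qquad F_n:=F(T_n),
\]
and
\[
U_n:=W_n-\ell_n,\qquad \Phi_n^\pm:=e^{F_n}\bigl(f_n\sin(\pi U_n/f_n)\pm K\bigr).
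\]

\begin{lem}\label{lem:step}
For every $D\geq1$ there are $K\geq1$ and $f_{\min}\geq4K$ with the following property. If $f\geq f_{\min}$ and $|f'|,|\ell'|\leq Df^{-2}$, then on $\{|U_n|\leq2f_n\}$ we have
\begin{equation}\label{eq:drift}
\E_n\Phi^+_{n+1}\geq\Phi_n^++e^{F_n}f_n^{-2}\qquad\text{and}\qquad\E_n\Phi^-_{n+1}\leq\Phi_n^--e^{F_n}f_n^{-2}.
\end{equation}
Moreover, for every $y\geq0$,
\begin{equation}\label{eq:crude}
|f_{n+1}-f_n|+|\ell_{n+1}-\ell_n|\leq|\eta_{n+1}|\qquad\text{and}\qquad
\E_n\bigl[|\Phi^\pm_{n+1}|;\,a_{n+1}\geq y\bigr]\ll e^{F_n}f_n\,e^{-\alpha y/2}.
\end{equation}
\end{lem}

\begin{proof}
We require $f_{\min}^2\geq\max\{A,6DB\}$. Implied constants in this proof depend only on $D$. Write $a$, $\xi$, $\eta$ for $a_{n+1}$, $\xi_{n+1}$, $\eta_{n+1}$, and put $\Delta:=F_{n+1}-F_n$. The first part of \eqref{eq:crude} is clear. Also $e^{\Delta}\leq e^{|\eta|}\ll a^2$, so that $|\Phi_{n+1}^\pm|\ll a^3e^{F_n}f_n$ as soon as $f_{\min}\geq K$. This gives the second part.

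Let $\psi(w,u):=w\sin(\pi u/w)$ and $\psi_n:=\psi(f_n,U_n)$. We claim that on $\{|U_n|\leq2f_n\}$,
\begin{align}
e^{\Delta}&=1+A\eta f_n^{-2}+O(a^6f_n^{-4}),\label{eq:exp1}\\
e^{\Delta}\psi_{n+1}&=\psi_n+\pi\xi\cos(\pi U_n/f_n)+Af_n^{-2}\bigl(\eta-\xi^2/v\bigr)\psi_n+O(a^6f_n^{-2}).\label{eq:exp2}
\end{align}
If $a>f_n$, then the explicit terms are $O(a^2)$ in \eqref{eq:exp1} and $O(a^3)$ in \eqref{eq:exp2}, so both hold trivially.

Let $a\leq f_n$, and let $t$ lie between $T_n$ and $T_{n+1}$. Since $|(f^3)'|\leq3D$, we have $|f(t)^3-f_n^3|\leq3DBf_n\leq f_n^3/2$. Thus $f(t)\asymp f_n$, and both $f(t)-f_n$ and $\ell(t)-\ell_n$ are $O(af_n^{-2})$. It follows that $\Delta=A\eta f_n^{-2}+O(a^2f_n^{-5})$, which gives \eqref{eq:exp1}. The first derivatives of $\psi$ are bounded where $|u|\ll w$. Furthermore $\partial_u^2\psi=-\pi^2\psi/w^2$ and $|\partial_u^3\psi|\leq\pi^3/w^2$. By Taylor's formula,
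\[
\psi_{n+1}=\psi(f_n,U_n+\xi)+O(af_n^{-2})=\psi_n+\pi\xi\cos(\pi U_n/f_n)-\frac{\pi^2\xi^2}{2f_n^2}\,\psi_n+O(a^3f_n^{-2}).
\]
We multiply by \eqref{eq:exp1} and use $|\psi_{n+1}|\ll f_n$, $|\psi_{n+1}-\psi_n|\ll a$ and $\pi^2/2=A/v$. This proves \eqref{eq:exp2}.

Now take conditional expectations and use Proposition \ref{prop:mart}\,(iii). For $f_{\min}$ large we obtain
\[
\bigl|\E_n(e^\Delta\psi_{n+1})-\psi_n\bigr|\leq Cf_n^{-2}\qquad\text{and}\qquad\E_ne^\Delta-1\geq cf_n^{-2},
\]
where $C,c>0$ depend only on $D$. Choose $K\geq1$ with $cK\geq C+1$, and then enlarge $f_{\min}$ so that $f_{\min}\geq4K$.
\end{proof}

\begin{prop}\label{prop:upper}
If $G$ is not admissible, then $\Hm^h(\Lambda_\infty)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:deriv}\,(ii) it suffices to show that $E:=\{W_n\geq-M\text{ for all } n\}$ is null for each $M\in\N$. Put $\kappa:=3+4B/\alpha$ and $\tilde G:=G+\kappa\log t$. By Lemma \ref{lem:ode}\,(iii), $\tilde G$ is not admissible. Choose $H\geq1$ such that $|\tilde G(t)|\leq Ht^{1/3}$ and $|\tilde G'(t)|\leq Ht^{-2/3}$ for $t\geq1$. Let $t_0$ be large. No implied constant below depends on $t_0$.

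\emph{The strip.} Let $f$ solve $f'=\tilde G'-Af^{-2}$ for $t\geq t_0$, with $f(t_0)=3Ht_0^{1/3}$. Then $f(t)\leq3Ht^{1/3}$, and $f$ approaches $0$ in finite time. So there is a first $t_1>t_0$ with $f(t_1)=\log t_1$. For $t\geq1$ let $\bar t$ be the point of $[t_0,t_1]$ nearest to $t$. Redefine $f(t):=f(\bar t)$, and put $\ell(t):=-\kappa\log\bar t$. Then
\[
\log\bar t\leq f(t)\leq3H\,\bar t^{\,1/3},
\]
and for large $t_0$ Lemma \ref{lem:step} applies with $D=9H^3+9\kappa H^2+A$. The function $f+F-\tilde G$ is at least $Ht_0^{1/3}$ on $[1,t_0]$ and is constant on $[t_0,t_1]$. It increases on $[t_1,\infty)$, because $A/\log^2t_1\geq Ht_1^{-2/3}$. Since $\bar t\leq t_0t$, it follows that
\begin{equation}\label{eq:gap}
G(t)-\ell(t)-f(t)\leq F(t)-Ht_0^{1/3}+\kappa\log t_0\qquad\text{for all } t\geq1 .
\end{equation}

\emph{The stopping time.} Let $\tau$ be the first $n$ for which $W_n<-M$ or $U_n\geq f_n-K-B$. For large $t_0$ we have $\tau\geq1$ and $\log t_0\geq M+K$. Consequently
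\begin{equation}\label{eq:floor}
U_n\geq(\kappa-1)\log\bar T_n\geq K\qquad\text{whenever } W_n\geq-M .
\end{equation}
In particular $\tau\leq n$ once $T_n\geq t_1$, so $\tau$ is bounded. By \eqref{eq:B} and \eqref{eq:crude}, $U_n-f_n$ increases by at most $B$ in each step. Hence $U_n\leq f_n-K$ for $n\leq\tau$. If in addition $U_n\geq K$, then $f_n\sin(\pi U_n/f_n)\geq2K$, and so $\Phi_n^-\geq e^{F_n}$.

\emph{The supermartingale.} Put $Z_n:=\Phi_n^-\,\1\{W_n\geq-M\}$. On $\{n<\tau\}$ we have $Z_n=\Phi_n^-$, and the preceding remarks give
\[
Z_{n+1}\leq\Phi^-_{n+1}+|\Phi^-_{n+1}|\,\1\{U_{n+1}<K\}.
\]
By \eqref{eq:floor}, the event $U_{n+1}<K$ requires $Ba_{n+1}\geq(\kappa-2)\log\bar T_n$. By \eqref{eq:crude} and the choice of $\kappa$, the last term therefore has conditional expectation
\[
\ll e^{F_n}f_n\bar T_n^{-2}\ll t_0^{-1}e^{F_n}f_n^{-2}.
\]
For large $t_0$ this is absorbed by \eqref{eq:drift}, so $Z_{\min\{n,\tau\}}$ is a supermartingale. Hence
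\[
\E\bigl[e^{F_\tau};\,W_\tau\geq-M\bigr]\leq\E Z_\tau\leq Z_0\ll t_0^{1/3}.
\]

\emph{The cover.} The cylinders $C_\tau$ with $W_\tau\geq-M$ cover $E$, and on them $W_\tau\geq\ell_\tau+f_\tau-K-B$. By \eqref{eq:key} and \eqref{eq:gap}, their $h$-sum is
\[
\ll\E\bigl[e^{G(T_\tau)-\ell_\tau-f_\tau};\,W_\tau\geq-M\bigr]\ll t_0^{\kappa+1/3}\exp\bigl(-Ht_0^{1/3}\bigr).
\]
This tends to $0$ as $t_0\to\infty$, and so $\Hm^h(E)=0$.
\end{proof}

\begin{prop}\label{prop:lower}
If $G$ is admissible, then $\Lambda_\infty$ is not $\sigma$-finite for $\Hm^h$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ode}, the equation $f'=G'-3/t-Af^{-2}$ has a solution $f\asymp t^{1/3}$ on some half-line $[t_0,\infty)$. Put $\ell(t):=2\log(t/t_0)$ there. Then $|f'|,|\ell'|\leq Df^{-2}$ for some $D$, and the same $D$ works if $t_0$ is increased. We take $t_0\geq T_0$ large, and extend $f$ and $\ell$ continuously to $[1,t_0]$ as constants. Then Lemma \ref{lem:step} applies, $U_0=0$, and $\inf f$ is as large as we wish.

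Let $\mathcal A_n$ be the event that $-f_k/2<U_k<3f_k/2$ and $\Phi_k^+>0$ for all $k\leq n$. Put $Z_n:=\Phi_n^+\,\1_{\mathcal A_n}$, and note that $Z_0>0$. On $\mathcal A_n$ the positivity of $\Phi_n^+$ forces
\begin{equation}\label{eq:inside}
-K\leq U_n\leq f_n+K .
\end{equation}
On $\mathcal A_n$ we also have $Z_{n+1}\geq\Phi_{n+1}^+$, unless $U_{n+1}\notin(-f_{n+1}/2,3f_{n+1}/2)$. Since $f_n\geq4K$, it follows from \eqref{eq:B}, \eqref{eq:crude} and \eqref{eq:inside} that this exception requires $a_{n+1}\geq f_n/(10B)$. By \eqref{eq:crude} it changes the conditional expectation by $O(e^{F_n}f_ne^{-\alpha f_n/(20B)})$. If $\inf f$ is large, this is absorbed by \eqref{eq:drift}. Hence $\E_nZ_{n+1}\geq Z_n$. From now on $t_0$ is fixed, and implied constants may depend on it.

Define a probability measure $m$ on $\I$ recursively by
\[
m(C_{n+1}):=m(C_n)\,\frac{\mu(C_{n+1})}{\mu(C_n)}\,\frac{Z_{n+1}}{\E_nZ_{n+1}}\qquad\text{for } C_n\subset\mathcal A_n,
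\]
and $m(C_{n+1}):=0$ otherwise. It is carried by $\bigcap_n\mathcal A_n$, and by induction $m(C_n)\leq\mu(C_n)Z_n/Z_0$.

On $\bigcap_n\mathcal A_n$ we have $2\log T_n-O(1)\leq W_n\leq O(T_n^{1/3})$ for all $n$, by \eqref{eq:inside}. Then \eqref{eq:incr} gives $a_{n+1}\ll T_n^{1/3}$, and
\[
W_n-\alpha a_{n+1}=W_{n+1}-2\beta\log a_{n+1}+O(1)\geq\tfrac43\log T_n-O(1)\longrightarrow\infty .
\]
So $m$ is carried by $\Lambda_\infty$, by Lemma \ref{lem:deriv}\,(iii).

Finally, $f+F=G-3\log t+O(1)$. By \eqref{eq:inside} we get $W_n+F_n-G(T_n)\leq-\log T_n+O(1)$ on $\mathcal A_n$. If $C_n\subset\mathcal A_n$ and $C_{n+1}\subset C_n$ has last digit $a$, then \eqref{eq:crude} and \eqref{eq:key} give
\[
m(C_{n+1})\ll e^{-\alpha a/2}\,\mu(C_n)\,e^{F_n}f_n\ll e^{-\alpha a/2}\,T_n^{-2/3}\,h(|C_n|).
\]
Since $T_n\to\infty$ uniformly, Lemma \ref{lem:mass} applies.
\end{proof}

\section{Hausdorff and packing measures of the sets of non-differentiability}

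We can now collect the preceding propositions in our main theorem.

\begin{thm}\label{thm:main}
Let $h(r)=r^dg(\log(1/r))$ be a gauge function, and let $J\subset\U$ be an interval of positive length.
\begin{itemize}
\item[(i)] If $g$ is monotone, then
\[
\Hm^h(\Lambda_\sim\cap J)=\Pm^h(\Lambda_\infty\cap J)=
\begin{cases}
0&\text{if }\int_1^\infty g(t)\,t^{-3/2}\,dt<\infty,\\
\infty&\text{if }\int_1^\infty g(t)\,t^{-3/2}\,dt=\infty .
\end{cases}
\]
\item[(ii)] If $G=\log g$ is continuously differentiable and $G'(t)=O(t^{-2/3})$, then
\[
\Hm^h(\Lambda_\infty\cap J)=
\begin{cases}
\infty&\text{if } f'=G'-Af^{-2}\text{ has a positive solution on some }[t_0,\infty),\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}
Whenever one of these measures is infinite, the set in question is not $\sigma$-finite for it.
\end{thm}

\begin{proof}
If $g$ is non-increasing in (i), then the integral converges and $h(r)=O(r^d)$, so the assertion follows from the case $g=1$. In all other cases we may assume \eqref{eq:reg}. For $J=\U$, part (i) is then given by Propositions \ref{prop:conv}, \ref{prop:divH} and \ref{prop:divP}, and part (ii) by Propositions \ref{prop:upper} and \ref{prop:lower}.

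For general $J$, choose a cylinder $C(\omega)\subset J$. The map $\varphi$ which puts $\omega$ in front of a continued fraction expansion is a M\"obius transformation, and it is bi-Lipschitz on $\U$. By Denjoy's series, $Q\circ\varphi=\mathrm{const}\pm2^{-S(\omega)}Q$. Hence $\varphi$ maps $\Lambda_\sim\cap\I$ into $\Lambda_\sim\cap J$, and $\Lambda_\infty\cap\I$ into $\Lambda_\infty\cap J$. By \eqref{eq:reg}, it changes $\Hm^h$ and $\Pm^h$ by bounded factors only.
\end{proof}

The criterion in (ii) can be evaluated explicitly near the transition.

\begin{cor}\label{cor:explicit}
Let $c_*$ be as in \eqref{eq:const}.
\begin{itemize}
\item[(i)] If $G(t)=ct^{1/3}$ for large $t$, then $\Hm^h(\Lambda_\infty)$ is zero for $c<c_*$ and infinite for $c\geq c_*$.
\item[(ii)] If $G(t)=c_*t^{1/3}(1-\kappa/\log^2t)$ for large $t$, then $\Hm^h(\Lambda_\infty)$ is zero for $\kappa>1$ and infinite for $\kappa\leq1$.
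\end{itemize}
\end{cor}

\begin{proof}
Let $b:=(6A)^{1/3}=2c_*/3$, and substitute $u=\log t$ and $f(t)=bt^{1/3}(1+w(u))$ with $w>-1$. Then \eqref{eq:ode} becomes
\[
w'+V(w)=\Gamma(u),\qquad\text{where}\qquad V(w):=\frac{w^2(3+2w)}{6(1+w)^2}\geq0,\qquad\Gamma(u):=\frac{t^{2/3}G'(t)}{b}-\frac12 .
\]
By Lemma \ref{lem:ode}\,(i), $G$ is admissible as soon as some $w>-1$ satisfies $w'+V(w)\leq\Gamma$ for all large $u$.

In (i) we have $\Gamma=(c-c_*)/(3b)$. If $c\geq c_*$, we take $w=0$. If $c<c_*$, then every solution satisfies $w'\leq\Gamma<0$ and cannot stay above $-1$.

In (ii) we have $\Gamma(u)=-\kappa/(2u^2)+3\kappa/u^3$. The function $w=u^{-1}+u^{-3/2}$ satisfies
\[
w'+V(w)=-\tfrac12u^{-2}-\tfrac12u^{-5/2}+O(u^{-3}),
\]
and for $\kappa\leq1$ this is at most $\Gamma(u)$ when $u$ is large. Now let $\kappa>1$, and suppose that $w>-1$ is a solution on a half-line. Then $w$ is eventually strictly decreasing. Its limit must be $0$, since otherwise $V(w)$ would stay bounded away from $0$. So $z:=uw$ is eventually positive, and
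\[
uz'=z-u^2V(w)+u^2\Gamma(u)=z-\bigl(\tfrac12+o(1)\bigr)z^2-\tfrac\kappa2+o(1)\leq\frac{1-\kappa}{2}+o(1).
\]
This forces $z\to-\infty$, a contradiction.
\end{proof}

Our last corollary contains the dimension formula of Kesseb\"ohmer and Stratmann, and it separates the two sets.

\begin{cor}
We have $\Hm^d(\U\setminus\Lambda_0)=0$ and
\[
\dim_H(\Lambda_\sim)=\dim_H(\Lambda_\infty)=\dim_P(\Lambda_\infty)=d,
\]
where $\dim_P$ denotes packing dimension. For $h(r)=r^d(\log(1/r))^p$ with $p\geq1/2$ we have
\[
\Hm^h(\Lambda_\infty)=0\qquad\text{and}\qquad\Hm^h(\Lambda_\sim)=\infty .
\]
In particular, $\Lambda_\sim$ cannot be covered by countably many Lipschitz images of $\Lambda_\infty$.
\end{cor}

\begin{proof}
The first assertion and the upper bounds for the dimensions follow from Proposition \ref{prop:conv} with $g=1$. For $g(t)=t^p$ with $p\geq1/2$, Theorem \ref{thm:main}\,(i) gives $\Hm^h(\Lambda_\sim)=\infty$. Comparison with Corollary \ref{cor:explicit}\,(i) for $c=c_*/2$ gives $\Hm^h(\Lambda_\infty)=0$. This gauge, and the gauge with $c=c_*$ in Corollary \ref{cor:explicit}\,(i), are $O(r^{d-\varepsilon})$ for every $\varepsilon>0$, which gives the lower bounds for the dimensions. Finally, by \eqref{eq:reg}, Lipschitz maps send $\Hm^h$-null sets to $\Hm^h$-null sets.
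\end{proof}

\end{document}
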